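# A short proof of the topometric characterization of type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanson proved that every compact topometric space with an open metric is the space of 1-types of a stable continuous theory. We give a short proof using only graph-theoretic trees. For a labelled tree with edge lengths bounded away from zero, a one-edge back-and-forth argument suffices. A tree with arbitrarily short edges is a uniform limit of such trees, and the two properties we need survive uniform limits.

## 1. Introduction

A *compact topometric space* [B1] is a compact space $X$ with a lower semicontinuous metric $\partial$ that refines the topology. Such a space is Hausdorff. Topological terms always refer to the compact topology. The metric is *open* if
$$U^{<\varepsilon}=\{x:\partial(x,U)<\varepsilon\}$$
is open for every open $U$ and every $\varepsilon>0$. Spaces are nonempty and theories are complete. A type space carries the logic topology and the metric $d(p,q)=\inf\{d(a,b):a\models p,\ b\models q\}$.

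**Theorem** (Hanson [H1, Theorem 5.2]). *Let $X$ be a compact topometric space with an open metric. Then there are a stable continuous first-order theory $T$ and an isometric homeomorphism $S_1(T)\to X$.*

Conversely, every type space is compact and has an open metric [B2]. We recall the argument for openness in Section 6.

**Previous work.** The only proof of the full theorem that I know is the one in [H1], which draws on the work of Carlisle and Henson on $\mathbb R$-trees [CH]. It builds a structure from partial Lipschitz paths in $X$ with arbitrary compact domains. It then develops:

- a uniform space of paths, with completeness and compactness theorems;
- definable intervals and nearest-point projections in arbitrary models;
- a "parallel paths" lemma;
- a classification of the types over a model.

This analysis also gives information beyond the theorem, such as the failure of superstability, which we do not pursue. A more direct construction in [H2] applies only to special spaces, called autological there.

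**What is new.** The contribution is a simpler proof, with no extra hypothesis on $X$. It needs none of the path-space machinery and no geometry of $\mathbb R$-trees. The new step is Lemma 2, which thins out a tree so that no edge is shorter than $\delta$, while changing distances by at most $2\delta$. As a result, we only have to analyse models that are ordinary graphs without cycles, where any two connected vertices are joined by a finite path.

The ideas of using a richly branching tree with a 1-Lipschitz labelling by $X$, and of going back and forth between convex sets, come from [H1]. Counting types in a graph without cycles is classical. The continuity of formulas under small distortions is also familiar; see [B2, H3]. We prove what we need of each.

## 2. Preliminaries

We use basic continuous logic as in [BBHU], with bounded real-valued formulas. We allow structures to be metrically incomplete, since completing a structure does not change the values of formulas.

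**Stability.** A *$(\varphi,\varepsilon)$-ladder* is a sequence of tuples $(\bar a_i,\bar b_i)$ such that
$$|\varphi(\bar a_i,\bar b_j)-\varphi(\bar a_j,\bar b_i)|\ge\varepsilon\qquad\text{for all }i<j.$$
We use two standard facts [BU, §§7–8].

- **(S1)** $\operatorname{Th}(K)$ is stable if and only if, for each formula $\varphi$ and each $\varepsilon>0$, there is a finite bound on the lengths of $(\varphi,\varepsilon)$-ladders in $K$. By compactness, this is the usual condition that no model contains an infinite ladder.
- **(S2)** A theory is stable if, for some infinite cardinal $\lambda$, we have $|S_1(A)|\le\lambda$ whenever $|A|\le\lambda$.

**Normalization.** Fix $X$ as in the theorem. The closed balls of integer radius about a point are closed sets covering $X$. By Baire's theorem, one of them contains a nonempty open set $U$. The open sets $U^{<n}$ cover $X$, so one of them equals $X$. Hence $\partial$ is bounded. Rescaling the metric of a structure rescales the metric on its types, so we may assume that $\partial\le1$.

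Let $C$ be the set of continuous functions $X\to[0,1]$. Each $f\in C$ is uniformly continuous for $\partial$. Indeed, for $\varepsilon>0$ the decreasing compact sets
$$\{(x,y):\partial(x,y)\le1/n,\ |f(x)-f(y)|\ge\varepsilon\}$$
have empty intersection, so one of them is empty. Let $L$ be the language consisting of a metric $d\le 1$ and, for each $f\in C$, a unary predicate $P_f$ with the same modulus of uniform continuity as $f$.

**Labels and transfer.** Suppose that a structure $K$ has a map $\pi:K\to X$ and includes the predicates $P_f=f\circ\pi$ for $f\in C$. Identify $X$ with its closed image in $[0,1]^C$. The types realized in $K$ are dense in each $S_n(\operatorname{Th}K)$. This has two consequences.

First, $p\mapsto(P_f(p))_{f\in C}$ is a continuous map
$$\pi:S_1(\operatorname{Th}K)\to X.$$
So every element $a$ of every model has a *label* $\pi a\in X$, and $P_f(a)=f(\pi a)$.

Second, consider a closed condition on the labels of a tuple and on the values of finitely many formulas at that tuple. If it holds for all tuples in $K$, then it holds in every model of $\operatorname{Th}(K)$. We call this *transfer*. For example, for any formula $\psi$, the condition $\partial(\pi u,\pi v)\le\psi(u,v)$ is closed, because $\partial$ is lower semicontinuous.

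## 3. The construction

An *$X$-forest* is a nonempty graph without cycles in which each vertex $u$ has a label $\pi u\in X$, and each edge $uv$ has a length $\ell(u,v)\in(0,1]$ satisfying
$$\partial(\pi u,\pi v)\le\ell(u,v).$$
A *$(y,r)$-neighbour* of $u$ is a vertex with label $y$ that is joined to $u$ by an edge of length $r$.

For $0\le\delta\le1$, an $X$-forest is *$\delta$-rich* if:

- every edge has length at least $\delta$;
- every vertex $u$ has infinitely many $(y,r)$-neighbours whenever $y\in X$, $r\in(0,1]$ and $r\ge\max\{\delta,\partial(\pi u,y)\}$.

Taking $r=1$ shows that every point of $X$ then occurs as a label.

A *tree* will mean a connected $X$-forest. We give it the metric
$$d(u,v)=\min\{1,\ \text{the total length of the path from $u$ to $v$}\}.$$
The triangle inequality and $\partial\le 1$ give
$$\partial(\pi u,\pi v)\le d(u,v).\tag{1}$$
Thus setting $P_f=f\circ\pi$ makes every tree an $L$-structure.

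Fix a $0$-rich tree $M$. To obtain one, start with a single labelled vertex and recursively give each vertex $\aleph_0$ new $(y,r)$-neighbours for each permitted pair $(y,r)$. Our theory is
$$T=\operatorname{Th}(M).$$

Call a labelled structure $K$ *good* if its theory is stable and, for every formula $\varphi(u)$ in one variable, there is a continuous $f:X\to\mathbb R$ with $\varphi^K=f\circ\pi$. The main task is to show that $M$ is good.

## 4. Trees without short edges

**Lemma 1.** *If $\delta>0$, then every $\delta$-rich tree $F$ is good.*

*Proof.* Extend $\ell$ by setting $\ell(u,u)=0$, and $\ell(u,v)=2$ for distinct nonadjacent $u,v$. Let $F^\sharp$ be the structure on the vertices of $F$ with the discrete $\{0,1\}$-valued metric $\rho$ and the predicates $\ell$ and $P_f$ for $f\in C$.

Fix an integer $n\ge1/\delta$. A path of total length less than $1$ has fewer than $n$ edges, so
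$$d(u,v)=\min\Big\{1,\ \inf_{w_1,\dots,w_n}\big(\ell(u,w_1)+\ell(w_1,w_2)+\dots+\ell(w_n,v)\big)\Big\}.$$
Hence every formula of $F$ is expressible in $F^\sharp$, and it suffices to show that $F^\sharp$ is good.

Put $\lambda=|X|+2^{\aleph_0}$, and let $N$ be a $\lambda^+$-saturated model of $\operatorname{Th}(F^\sharp)$. Call a set *small* if it has size at most $\lambda$. By transfer, $\rho$ is $\{0,1\}$-valued on $N$, and $\ell$ is symmetric, vanishes on the diagonal, and elsewhere takes values in $[\delta,1]\cup\{2\}$. So the adjacency relation $\ell\in[\delta,1]$ is given by a $\{0,1\}$-valued formula. By transfer again, it makes $N$ an $X$-forest.

*Step 1. If $a\in N$, $y\in X$ and $\max\{\delta,\partial(\pi a,y)\}\le r\le1$, then $a$ has a $(y,r)$-neighbour outside any given small set.*

For $g\in C$ with $g(y)=0$ and for $k\ge1$, consider the formula
$$\theta(u,\bar w)=\inf_v\max\big\{P_g(v),\ |\ell(u,v)-r|,\ 1-\rho(v,w_1),\ \dots,\ 1-\rho(v,w_k)\big\}.$$
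Let $\varepsilon>0$. Since the metric of $X$ is open, the set
$$O=\{z\in X:g(z)<\varepsilon\}^{<r+\varepsilon}$$
is open. It contains $\pi a$.

If $u\in F$ and $\pi u\in O$, there is $z$ with $g(z)<\varepsilon$ and $\partial(\pi u,z)<r+\varepsilon$. Then $u$ has infinitely many $(z,\min\{1,r+\varepsilon\})$-neighbours. Therefore the closed condition
$$\pi u\notin O\quad\text{or}\quad\theta(u,\bar w)\le\varepsilon$$
holds throughout $F^\sharp$, and hence throughout $N$. As $\varepsilon$ was arbitrary, $\theta(a,\bar b)=0$ for all $\bar b\in N^k$.

The functions $g$ under consideration are closed under finite maxima, and $y$ is their only common zero. Saturation now gives the required neighbour.

*Step 2. If $y\in X$ and $B\subseteq N$ is small, then some vertex with label $y$ lies in a component that misses $B$.*

By Step 1 with $r=1$, there is an infinite path in $N$ all of whose vertices have label $y$. Since $N$ has no cycles, for each $m$ only finitely many vertices of this path are within $m$ edges of any given vertex. So the conditions "$\pi v=y$" and "$v$ is not within $m$ edges of $b$", for $m<\omega$ and $b\in B$, are finitely satisfiable. Apply saturation.

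*Step 3. Back and forth.*

Call $A\subseteq N$ *convex* if it contains every path whose ends lie in $A$. A *match* is a bijection between small convex sets that preserves $\pi$ and $\ell$. We claim that any match $\sigma:A\to B$ extends to a match defined at any given $c\in N\setminus A$.

- If the component of $c$ misses $A$, use Step 2 to send $c$ to a vertex with the same label whose component misses $B$.
- If $c$ is adjacent to some $a\in A$, use Step 1 to send $c$ to a $(\pi c,\ell(a,c))$-neighbour $c'\notin B$ of $\sigma a$. By convexity, $a$ is the only neighbour of $c$ in $A$, and $\sigma a$ is the only neighbour of $c'$ in $B$. Both enlarged sets are convex, so the extension is a match.
- Otherwise, repeat the preceding case along the shortest path from $A$ to $c$.

Matches preserve atomic formulas, and their inverses are matches. Induction on formulas therefore shows that every match is elementary.

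*Step 4. Conclusion.*

Singletons are convex, so vertices with the same label have the same type. Thus $\pi:S_1(\operatorname{Th}F^\sharp)\to X$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Every formula in one variable is therefore a continuous function of the label.

For stability, we count types over a small set $A\subseteq N$. After adding the paths between its elements, we may assume that $A$ is convex. Assign a record to each $c\in N$ as follows. If the component of $c$ misses $A$, record $\pi c$. Otherwise take the shortest path from $A$ to $c$, and record its initial vertex and its finite sequence of labels and edge lengths.

If $c$ and $c'$ have the same record, then the identity on $A$ extends to a match sending $c$ to $c'$. There are at most $\lambda$ records, so $|S_1(A)|\le\lambda$. Apply (S2). ∎

## 5. Removing the short edges

**Lemma 2.** *For each $\delta\in(0,1]$ there are a $\delta$-rich tree $M_\delta$, whose vertices form a subset of $M$ with the same labels, and a retraction $v\mapsto v^\delta$ of $M$ onto this subset, such that for all $u,v\in M$*
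$$\partial(\pi v,\pi v^\delta)\le\delta,\qquad |d^M(u,v)-d^{M_\delta}(u^\delta,v^\delta)|\le2\delta.\tag{2}$$
*Moreover, each $v\in M$ belongs to $M_\delta$ for all sufficiently small $\delta$.*

*Proof.* Fix a root $o\in M$, independent of $\delta$. Let $h(v)$ be the total length, not truncated, of the path from $o$ to $v$.

We decide which vertices to *keep*, working outwards from the root. Keep $o$. Given $v\ne o$, let $u$ be its last kept proper ancestor. Keep $v$ exactly when $h(v)-h(u)\ge\delta$, and in that case join $v$ to $u$ by an edge of length
$$d^M(u,v)=\min\{1,h(v)-h(u)\}.$$
By (1), the kept vertices and these edges form a tree $M_\delta$. Its edges have length at least $\delta$.

A vertex is always kept if the edge to its parent in $M$ has length at least $\delta$. This proves the last assertion of the lemma. It also shows that, for $r\ge\delta$, a kept vertex retains all its $(y,r)$-neighbours from $M$, except possibly its parent. So $M_\delta$ is $\delta$-rich.

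Let $v^\delta$ be the last kept vertex on the path from $o$ to $v$, allowing $v$ itself. By construction,
$$0\le h(v)-h(v^\delta)<\delta.\tag{3}$$
Together with (1), this gives the first inequality in (2).

Let $w$ be the last common vertex of the paths in $M$ from $o$ to $u$ and from $o$ to $v$. The paths in $M_\delta$ from $o$ to $u^\delta$ and from $o$ to $v^\delta$ consist of the kept vertices of those two paths. Their last common vertex is therefore $w^\delta$. Truncating edge lengths at $1$ does not affect a sum that is itself truncated at $1$, so
$$
\begin{aligned}
d^M(u,v)&=\min\{1,\ h(u)+h(v)-2h(w)\},\\
d^{M_\delta}(u^\delta,v^\delta)&=\min\{1,\ h(u^\delta)+h(v^\delta)-2h(w^\delta)\}.
\end{aligned}
$$
By (3), these differ by at most $2\delta$. ∎

**Lemma 3.** *The tree $M$ is good.*

*Proof.* For every $L$-formula $\varphi$, we claim that
$$\varphi^{M_\delta}(\bar a^\delta)\longrightarrow\varphi^M(\bar a)\quad\text{as }\delta\to0,\quad\text{uniformly over tuples $\bar a$ in $M$}.\tag{4}$$
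For atomic formulas, this follows from (2) and the uniform continuity of each $f\in C$. Connectives preserve (4) because they are uniformly continuous on compact sets. Quantifiers preserve it because $v\mapsto v^\delta$ is onto. This proves the claim.

Given $\varphi(\bar u,\bar v)$ and $\varepsilon>0$, choose $\delta$ so that the error in (4) is at most $\varepsilon/4$. The retraction then sends every $(\varphi,\varepsilon)$-ladder in $M$ to a $(\varphi,\varepsilon/2)$-ladder in $M_\delta$. The latter have bounded length, by Lemma 1 and (S1). Hence $T$ is stable, by (S1).

Now let $\varphi(u)$ have one free variable. By Lemma 1, $\varphi^{M_\delta}=f_\delta\circ\pi$ for some continuous $f_\delta:X\to\mathbb R$. Each $v\in M$ satisfies $v^\delta=v$ for small $\delta$, so (4) gives
$$\varphi^M(v)=\lim_{\delta\to0}f_\delta(\pi v).$$
Thus $\varphi^M=f\circ\pi$, where $f$ is the pointwise limit of the $f_\delta$.

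For any $\delta$ and any $x\in X$, there is $v\in M_\delta$ with label $x$. Then
$$|f(x)-f_\delta(x)|=|\varphi^M(v)-\varphi^{M_\delta}(v^\delta)|.$$
By (4), $f_\delta\to f$ uniformly on $X$. So $f$ is continuous. ∎

## 6. Proof of the theorem

By Lemma 3, $T$ is stable. The map $\pi:S_1(T)\to X$ is continuous, and it is onto because every label occurs in $M$. For each formula $\varphi(u)$, Lemma 3 gives a continuous $f$ such that $\varphi(u)=f(\pi u)$ holds in $M$. By transfer, this holds in every model of $T$. So $\pi$ is injective, and hence a homeomorphism.

By transfer of (1), we have $\partial(\pi p,\pi q)\le d(p,q)$ for all $p,q\in S_1(T)$. Conversely, let $p\ne q$. Since $M$ is $0$-rich, it has an edge of length $\partial(\pi p,\pi q)$ whose ends have labels $\pi p$ and $\pi q$. These ends realize $p$ and $q$, so $d(p,q)\le\partial(\pi p,\pi q)$. Thus $\pi$ is an isometry. ∎

**The converse.** Every type space is a compact topometric space [BU, §4]. To see that its metric is open, let $U$ be open and let $p\in U^{<\varepsilon}$. Choose $q\in U$ with $d(p,q)<\varepsilon$. Choose a formula $\varphi\ge0$ with $\varphi(q)=0$ and $\{\varphi<\varepsilon\}\subseteq U$. Then the condition
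$$\inf_{\bar v}\max\{\varphi(\bar v),\,d(\bar u,\bar v)\}<\varepsilon$$
defines an open set of types that contains $p$ and is contained in $U^{<\varepsilon}$.

So a topometric space is isomorphic to a type space if and only if it is compact and has an open metric, and the theory can always be taken to be stable.
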